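# Exact relations between quantum correlations in two-qubit spin models

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine exactly which values of the concurrence and of the geometric measure of quantum discord (GQD) can occur together in a two-qubit state. The lower boundary of the allowed region is one explicit algebraic curve, and the upper boundary is the maximum of two such curves. At zero concurrence we prove Gharibian's conjecture that the most discordant separable state has rank two, and we show that it is unique up to local unitaries. We also give the exact region for GQD and Bell nonlocality, and sharp lower bounds on the measurement-induced disturbance (MID). The results hold for any pair of spins at any temperature. They are specialized to the XXZ model in an inhomogeneous field and to the XXX model with Dzyaloshinskii–Moriya (DM) interaction.

## 1. Introduction

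Bell nonlocality, entanglement and discord are inequivalent for mixed states, so it is natural to ask how much one of them says about another. Zhang *et al.* [1] compared the Bell–CHSH parameter $m$ [2], the concurrence $C$ [3], MID [4] and GQD [5] in two thermal two-spin models. They reported no definite link between the four quantities. We show that there are definite links, in the form of sharp inequalities valid for all two-qubit states. Throughout, $G=2\,\mathrm{GQD}\in[0,1]$.

Several relations are already known. Verstraete and Wolf [6] bounded the CHSH violation in terms of $C$. Girolami and Adesso [7] obtained $G\ge \mathcal N^2$, where $\mathcal N$ is the negativity, and studied the largest $G$ at fixed $\mathcal N$ numerically. Combined with $\mathcal N\ge\sqrt{(1-C)^2+C^2}-(1-C)$ [8], their inequality gives a lower bound on $G$ that behaves as $C^4/4$ for small $C$. We find that the true minimum behaves as $C^2/2$.

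For separable states, the maximal value $G=1/4$ was reported in Ref. [7]. Gharibian [9] proved it for rank two and conjectured that no separable state of higher rank reaches it. Rana and Parashar [10] settled the case of X states and left the general case open. Following numerical work [11], Yao *et al.* [12] proved $m-1\le G\le m/2$ for Bell-diagonal states and conjectured that the first inequality holds more widely. The second holds for all states, as shown by Adhikari and Banerjee [13]. To our knowledge, neither boundary of the region of pairs $(C,G)$ has been determined before.

Section 2 fixes the notation. Section 3 contains the general relations, of which Theorem 1 is the main one. Section 4 applies them to the spin models of Ref. [1], and Sec. 5 concludes.

## 2. Bell nonlocality, MID, GQD and concurrence

Write a two-qubit state as
$$\rho=\tfrac14\Big[\mathbf 1+\mathbf x\cdot\boldsymbol\sigma\otimes\mathbf 1+\mathbf 1\otimes\mathbf y\cdot\boldsymbol\sigma+\sum_{i,j}T_{ij}\,\sigma_i\otimes\sigma_j\Big].$$
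Let $1\ge\tau_1\ge\tau_2\ge\tau_3\ge0$ be the singular values of $T$. The superscript $t$ denotes transposition, and $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms.

### 2.1. Bell nonlocality

The CHSH inequality can be violated if and only if $m=\tau_1^2+\tau_2^2>1$ [2].

Local unitaries bring $T$ to the standard form $-\mathrm{diag}(\theta_1,\theta_2,\theta_3)$, with $\theta_1=\tau_1$, $\theta_2=\tau_2$ and $\theta_3=\pm\tau_3$. Let $\psi_0$ be the singlet and $\psi_j=i(\sigma_j\otimes\mathbf 1)\psi_0$. The populations of these Bell states are
$$q_0=\tfrac14(1+\theta_1+\theta_2+\theta_3),\qquad q_i=\tfrac14(1+\theta_i-\theta_j-\theta_k),\tag{1}$$
where $\{i,j,k\}=\{1,2,3\}$. They satisfy $q_0\ge q_1\ge q_2\ge q_3\ge0$.

### 2.2. Nonclassical correlation measured by MID

Let $\Pi$ dephase both qubits in eigenbases of their reduced states. Since $\Pi$ preserves the marginals, the loss of mutual information is $\mathrm{MID}=S(\Pi(\rho))-S(\rho)$ [4]. Entropies are in bits. If a marginal is degenerate, our bounds hold for every choice of eigenbasis.

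### 2.3. Nonclassical correlation measured by GQD

GQD is the squared Hilbert–Schmidt distance from $\rho$ to the states that are classical on the first qubit. Let $s_1\ge s_2\ge s_3$ be the singular values of the $3\times4$ matrix $R=(\mathbf x\,|\,T)$. The formula of Ref. [5] reads
$$G=\tfrac12(s_2^2+s_3^2).$$
Since $RR^t=TT^t+\mathbf x\mathbf x^t$, the singular values interlace:
$$s_1\ge\tau_1\ge s_2\ge\tau_2\ge s_3\ge\tau_3.\tag{2}$$

### 2.4. Entanglement quantified by concurrence

Let $\tilde\rho=(\sigma_y\otimes\sigma_y)\rho^*(\sigma_y\otimes\sigma_y)$. Then $C=\max\{0,\lambda_1-\lambda_2-\lambda_3-\lambda_4\}$, where the $\lambda_i^2$ are the eigenvalues of $\rho\tilde\rho$ in decreasing order. The concurrence is convex and invariant under local unitaries [3].

In the basis $|00\rangle,|01\rangle,|10\rangle,|11\rangle$, consider the X state
$$\rho_X=\frac12\begin{pmatrix}1-p+z_2&0&0&\gamma\\0&p+z_1&\alpha&0\\0&\alpha&p-z_1&0\\ \gamma&0&0&1-p-z_2\end{pmatrix}.\tag{3}$$
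It has $\mathbf x=(0,0,z_1+z_2)$ and $T=\mathrm{diag}(\alpha+\gamma,\alpha-\gamma,1-2p)$. Its concurrence is [14]
$$C=\max\Big\{0,\ |\alpha|-\sqrt{(1-p)^2-z_2^2},\ |\gamma|-\sqrt{p^2-z_1^2}\Big\}.\tag{4}$$

For $0\le c\le t\le1$, let $\mathcal X(t,c)$ be the family of states (3) with
$$\alpha=\tfrac{t+c}2,\qquad\beta=\tfrac{t-c}2,\qquad\alpha\le p\le1-\beta,$$
$$|z_1|\le\sqrt{p^2-\alpha^2},\qquad z_2=\sqrt{(1-p)^2-\beta^2},\qquad0\le\gamma\le\beta.$$
By Eq. (4), all of them have concurrence $c$.

## 3. Relations between the four quantities for two qubits

We define three functions of $c\in[0,1]$ parametrically, with $k,l\in[0,1]$. The function $L$ is given by
$$c^2=\frac{(1-k)(1+k)^2}{(1+2k-k^2)^2},\qquad L=\frac{c^2}2+\frac{(1+k^2)(1-k)^2}{2(1+2k-k^2)^2}.\tag{5}$$
The function $U_1$ is given by
$$c^2=\frac{2l^6}{(1+l^2)(2-l^2)^2},\qquad U_1=\frac{1-l^2+l^4}{(2-l^2)^2}.\tag{6}$$
The function $U_2$ is given by $c=\alpha_l-\beta_l$ and $U_2=\alpha_l^2$, where $\alpha_l,\beta_l\ge0$ and
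$$\alpha_l^2=\frac{2(1+l)^2(2-2l+l^2)}{(2-l^2)^2(5+2l+l^2)},\qquad\beta_l^2=\frac{2(1-l)^2(2+l)(1+l+l^2)}{(2-l^2)^2(5+2l+l^2)}.\tag{7}$$
In each case $c$ is a strictly monotone function of the parameter with range $[0,1]$. This is checked in the proofs.

**Theorem 1.** *A two-qubit state with concurrence $c$ and normalized geometric discord $G$ exists if and only if*
$$L(c)\le G\le\max\{U_1(c),U_2(c)\}.$$

Both upper branches are needed. At $c=0$ one has $U_1=1/4$ and $U_2=1/5$. Near $c=1$ the order is reversed, with $U_1\simeq1-\frac43(1-c)$ and $U_2\simeq1-\frac65(1-c)$.

A state with $c=1$ is maximally entangled and has $G=1$, so we take $c<1$ in the proof.

### 3.1. The least GQD at given concurrence

**Lemma 1.** *Every two-qubit state satisfies $C\le\tau_2$. Moreover, for every unit vector $\mathbf n$,*
$$C^2\le(1-v)(v+w),\qquad\text{where } v=|\mathbf x\cdot\mathbf n|,\quad w=|T^t\mathbf n|.\tag{8}$$

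*Proof.* Write $\rho$ in blocks with respect to the eigenbasis of $\mathbf n\cdot\boldsymbol\sigma$ on the first qubit:
$$\rho=\begin{pmatrix}A_+&V\\V^\dagger&A_-\end{pmatrix},\qquad A_\pm=\tfrac12(p_\pm+\mathbf r_\pm\cdot\boldsymbol\sigma).\tag{9}$$
Here $p_\pm=(1\pm\mathbf x\cdot\mathbf n)/2$ and $\mathbf r_\pm=(\mathbf y\pm T^t\mathbf n)/2$. Put $u_\pm=\sqrt{p_\pm^2-|\mathbf r_\pm|^2}=2\sqrt{\det A_\pm}$. We first show that
$$C^2\le2(p_+p_--\mathbf r_+\cdot\mathbf r_-)-2u_+u_-.\tag{10}$$

Positivity of $\rho$ gives $V=A_+^{1/2}KA_-^{1/2}$ for a contraction $K$. A contraction is a convex combination of unitaries, and $C$ is convex. It therefore suffices to treat unitary $K$.

In that case $\rho=ZZ^\dagger$, where the $4\times2$ matrix $Z$ has blocks $Z_+=A_+^{1/2}$ and $Z_-=A_-^{1/2}K^\dagger$. Hence $\lambda_3=\lambda_4=0$, and $\lambda_1,\lambda_2$ are the singular values of
$$Z^t(\sigma_y\otimes\sigma_y)Z=-(M+M^t),\qquad M=Z_+^t(i\sigma_y)Z_-.$$
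Write $M=M_s+\mu\,i\sigma_y$ with $M_s$ symmetric. Then $\|M\|_2^2=\|M_s\|_2^2+2|\mu|^2$ and $\det M=\det M_s+\mu^2$. It follows that
$$C^2=4\big(\|M_s\|_2^2-2|\det M_s|\big)\le4\big(\|M\|_2^2-2|\det M|\big).$$
Finally, $\|M\|_2^2=\mathrm{tr}(A_+\,\mathrm{adj}A_-)=\frac12(p_+p_--\mathbf r_+\cdot\mathbf r_-)$ and $|\det M|=u_+u_-/4$. This proves Eq. (10).

The right side of Eq. (10) equals $w^2-v^2+(u_+-u_-)^2$. The function $u_+-u_-$ is continuous and odd in $\mathbf n$, so it vanishes somewhere on every great circle. Take the circle orthogonal to the leading left singular vector of $T$, on which $w\le\tau_2$. This gives $C\le\tau_2$.

To prove Eq. (8), choose the sign of $\mathbf n$ so that $u_+\ge u_-$. Replacing $u_+u_-$ by $u_-^2$ in Eq. (10) gives
$$C^2\le2p_-(p_+-p_-)-2(\mathbf r_+-\mathbf r_-)\cdot\mathbf r_-\le(1-\mathbf x\cdot\mathbf n)(\mathbf x\cdot\mathbf n+w),$$
where we used $|\mathbf r_-|\le p_-$. Since $w\le1$, the last expression does not decrease when $\mathbf x\cdot\mathbf n$ is replaced by $v$. ∎

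*Proof of the lower bound in Theorem 1.* The case $c=0$ is trivial, so let $c>0$. Lemma 1 and Eq. (2) give $s_2\ge c$.

Choose $\mathbf n$ with $v^2+w^2=|R^t\mathbf n|^2=s_3^2$. By Eq. (8), the point $(v,w)$ lies in the convex set
$$\{(v,w):\ v<1,\ (1-v)(v+w)\ge c^2\}.$$
Thus $s_3\ge\ell$, where $\ell$ is the distance from this set to the origin.

In Eq. (5) we have $d\ln c^2/dk\le2-\frac1{1-k}-2(1-k)<0$, so $c$ determines $k$. Consider the point
$$(v_*,w_*)=\frac{1-k}{1+2k-k^2}\,(k,1).$$
It satisfies $(1-v_*)(v_*+w_*)=c^2$. The gradient of $(1-v)(v+w)$ there is $\frac{1+k}{1+2k-k^2}(k,1)$, a positive multiple of the point itself. By convexity it is the nearest point of the set. Therefore
$$G\ge\tfrac12(c^2+\ell^2)=L(c).$$

For equality, take the state in $\mathcal X(c,c)$ with $p=(1+w_*)/2$ and $z_1=v_*-(1-w_*)/2$. It is admissible because $p^2-z_1^2=c^2$. Its matrix $R$ has singular values $c,c,\ell$. The set contains $(0,c^2)$, so $\ell\le c^2\le c$, and hence $G=L(c)$. ∎

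Since also $v_*+w_*\ge c^2$, the proof gives the simple estimate
$$\tfrac12c^2+\tfrac14c^4\le L(c)\le\tfrac12c^2+\tfrac12c^4.$$

### 3.2. The greatest GQD at given concurrence

GQD is neither convex nor concave, so one cannot reduce to X states just by averaging. Instead we constrain $s_2$ and $s_3$ in two separate ways, both through the function
$$\Psi(t,c)=\max_{\alpha\le p\le1-\beta}F(t,c,p),\qquad F=(2p-1)^2+(z_1+z_2)^2.$$
Here $\alpha=(t+c)/2$, $\beta=(t-c)/2$, $z_1=\sqrt{p^2-\alpha^2}$ and $z_2=\sqrt{(1-p)^2-\beta^2}$. The function $\Psi$ is continuous on $0\le c\le t\le1$. We abbreviate $z=z_1+z_2$.

**Lemma 2.** *$\Psi(t,c)+t^2$ is nonincreasing in $t$, and $\Psi(t,c)$ is nondecreasing in $c$. For $c<t<1$ there is a maximizer $p\ge1/2$ in the interior of $[\alpha,1-\beta]$, at which*
$$\frac{1-p}{z_2}-\frac p{z_1}=\frac{2(2p-1)}z,\qquad z_2\le z_1,\qquad\partial_tF\le-2t.\tag{11}$$

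*Proof.* Let $c<t<1$. The derivative $\partial_pF$ tends to $+\infty$ at $p=\alpha$ and to $-\infty$ at $p=1-\beta$. Every maximizer is therefore interior.

If $p<1/2$, then $1-p$ is also admissible. Replacing $p$ by $1-p$ keeps the sum of the two radicands fixed and brings them no farther apart. By concavity of the square root, $F$ does not decrease. So we may take $p\ge1/2$.

The first relation in Eq. (11) is $\partial_pF=0$. It implies $z_2/(1-p)\le z_1/p$, and hence $z_2\le z_1$ and $\beta/z_2\ge\alpha/z_1$. Consequently
$$\partial_tF+2t=-(z_1-z_2)\Big(\frac\beta{z_2}-\frac\alpha{z_1}\Big)\le0,\qquad\partial_cF=z\Big(\frac\beta{z_2}-\frac\alpha{z_1}\Big)\ge0.$$

Keeping this $p$ as a trial value, we find as $\delta\downarrow0$ that
$$\Psi(t-\delta,c)+(t-\delta)^2\ge\Psi(t,c)+t^2-o(\delta),\qquad\Psi(t,c+\delta)\ge\Psi(t,c)-o(\delta).$$
For a continuous function, such one-sided derivative bounds at all interior points imply monotonicity. The statement extends to the boundary by continuity. ∎

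**Lemma 3.** *If $s_3\le C$, then $s_2^2\le\Psi(s_2,C)$.*

*Proof.* Use the standard form of Sec. 2.1. The state $Q=(\rho+\tilde\rho)/2$ is diagonal in the basis $\psi_0,\dots,\psi_3$, with entries (1). Since $-Q\le(\rho-\tilde\rho)/2\le Q$, we can write $(\rho-\tilde\rho)/2=Q^{1/2}KQ^{1/2}$ for a contraction $K$. For a unit vector $\mathbf n$ and $N=\mathbf n\cdot\boldsymbol\sigma\otimes\mathbf 1$, this gives
$$|\mathbf x\cdot\mathbf n|=|\mathrm{tr}(KQ^{1/2}NQ^{1/2})|\le\|Q^{1/2}NQ^{1/2}\|_1.$$

In this basis $N$ is purely imaginary, with $|N_{0i}|=|N_{jk}|=|n_i|$. So $Q^{1/2}NQ^{1/2}$ has eigenvalues $\pm\mu_1,\pm\mu_2$, where $\mu_1,\mu_2\ge0$. Its Hilbert–Schmidt norm and determinant give
$$\mu_1^2+\mu_2^2=\sum_in_i^2(q_0q_i+q_jq_k),\qquad\mu_1\mu_2=\sqrt{q_0q_1q_2q_3}.$$
Therefore
$$(\mathbf x\cdot\mathbf n)^2\le\sum_in_i^2\xi_i^2,\qquad\xi_i=2\big(\sqrt{q_0q_i}+\sqrt{q_jq_k}\big).$$

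Now $\xi_2-\xi_3=2(\sqrt{q_0}-\sqrt{q_1})(\sqrt{q_2}-\sqrt{q_3})\ge0$. The min–max principle then yields
$$s_2^2\le\max_{\mathbf n:\,n_1=0}\big[|T^t\mathbf n|^2+(\mathbf x\cdot\mathbf n)^2\big]\le\tau_2^2+\xi_2^2.$$
By Eq. (1), the right side equals $F(\tau_1,\tau_3,p)$, with $p=q_0+q_2$ if $\theta_3\ge0$ and $p=q_1+q_3$ otherwise.

Lemma 1 and Eq. (2) give $\tau_3\le s_3\le C\le s_2\le\tau_1$. By Lemma 2,
$$s_2^2\le\Psi(\tau_1,\tau_3)\le\Psi(s_2,\tau_3)\le\Psi(s_2,C).\qquad∎$$

**Lemma 4.** *If $s_3\ge C$, then $t=s_2+s_3-C$ satisfies $t\le1$ and $s_2^2\le\Psi(t,C)$.*

*Proof.* Take a polar decomposition $R=PW$, with $P=(RR^t)^{1/2}$ and $WW^t=\mathbf 1$. Rotate the first qubit so that the first column of $W$ is $(0,0,\sin\vartheta)^t$. The remaining columns then form the matrix $\mathrm{diag}(1,1,\cos\vartheta)\,O$, with $O$ orthogonal. A rotation of the second qubit makes $O=\pm\mathbf 1$. In this frame
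$$x_3^2+T_{33}^2=P_{33}^2,\qquad\tfrac12|T_{11}+T_{22}|=\alpha_0:=\tfrac12(s_1+s_2+s_3-P_{33}).$$
Since $P_{33}\le s_1$, we have $\alpha_0\ge C$.

Parametrize the diagonal of $\rho$ by $p,z_1,z_2$ as in Eq. (3), so that $x_3=z_1+z_2$ and $T_{33}=1-2p$. We have $2|\rho_{01,10}|\ge\frac12|T_{11}+T_{22}|=\alpha_0$. Positivity of $\rho$ therefore gives
$$p^2-z_1^2\ge\alpha_0^2.$$
Averaging $\rho$ with its conjugate under $\sigma_z\otimes\sigma_z$ produces an X state and does not increase the concurrence. Equation (4), applied after removing phases by local unitaries, gives
$$(1-p)^2-z_2^2\ge(\alpha_0-C)^2.$$
Together these inequalities show that $t_0=2\alpha_0-C\le1$ and $P_{33}^2\le\Psi(t_0,C)$.

Finally, $t_0=t+d$ with $d=s_1-P_{33}\ge0$, so $t\le1$. Lemma 2 and $t\ge s_2$ give
$$\Psi(t,C)\ge P_{33}^2+2td\ge P_{33}^2+2s_2(s_2-P_{33})\ge s_2^2.\qquad∎$$

Now fix $c<1$ and put $\psi(t)=\sqrt{\Psi(t,c)}$. This function is continuous and strictly decreasing, with $\psi(c)>c$ and $\psi(1)=c$. Hence there are unique $t_1<t_2$ in $(c,1)$ such that
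$$\psi(t_1)=t_1,\qquad\psi(t_2)=\tfrac12(t_2+c).$$
Let $\phi(t,s)=s^2+(t+c-s)^2$. It increases with $s$ for $s\ge(t+c)/2$.

**Lemma 5.** *On $[t_1,t_2]$, the function $\phi(t,\psi(t))$ takes its maximum at an endpoint.*

*Proof.* Suppose that there is a maximum at an interior point $t_*$. Take $p$ at $t_*$ as in Lemma 2, and continue it to nearby $t$ by keeping $(1-p)/\beta$ constant. Then $p$ and $z_2$ are affine in $t$.

Put $s(t)=\sqrt{F(t,c,p(t))}$ and $r(t)=t+c-s(t)$. We have $s\le\psi$, with equality at $t_*$, and $s>(t+c)/2$ near $t_*$. So $g=s^2+r^2$ also has a local maximum at $t_*$. We evaluate everything below at that point and show that $g''>0$.

Let $\zeta=-s'$. Equation (11) gives $\zeta\ge t/s>1$. The condition $g'=0$ gives $r=s\zeta/(1+\zeta)$. Since $s+r=2\alpha$, it follows that
$$s=\alpha(1+1/\eta),\qquad\eta=1+2\zeta>3.$$

Put $\kappa=z_2/z_1\in(0,1]$. Equation (11) implies $0\le2p-1\le(1-\kappa)p$. Using $p^2=\alpha^2+z_1^2$, we obtain
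$$(1+2/\eta)\,\alpha^2\le s^2\le(1-\kappa)^2\alpha^2+2(1+\kappa^2)z_1^2.$$
Since $2\kappa-\kappa^2\ge2\kappa^2/\eta$, this implies $\alpha^2\le\eta z_1^2$.

Next, $p'=-(1-p)/(2\beta)$ and $\alpha'=1/2$. Equation (11) also gives $(1-p)/\beta\le p/\alpha$ and $z\le2z_1$. Therefore
$$-zz''=\frac{z\,(p\alpha'-\alpha p')^2}{z_1^3}\le\frac{2p^2}{z_1^2}\le2(1+\eta)=4(1+\zeta).$$
Because $s$ is the length of the vector $(z,2p-1)$, the Cauchy–Schwarz inequality gives $ss''\ge zz''$. Thus
$$\tfrac12g''=\zeta^2+(1+\zeta)^2+\frac{ss''}{1+\zeta}\ge\zeta^2+(1+\zeta)^2-4>0,$$
which contradicts the local maximum. ∎

*Proof of the upper bound in Theorem 1.* Let $\rho$ have concurrence $c$, and put $t=s_2+\max\{s_3,c\}-c$. Lemmas 1, 3 and 4 give $c\le t\le1$ and
$$\tfrac12(t+c)\le s_2\le\min\{t,\psi(t)\},\qquad2G\le\phi(t,s_2).$$
If $t\le t_1$, then $2G\le\phi(t,t)\le t_1^2+c^2$. Otherwise $t\in[t_1,t_2]$ and $2G\le\phi(t,\psi(t))$. By Lemma 5, in both cases
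$$G\le\max\big\{\tfrac12(t_1^2+c^2),\ \tfrac14(t_2+c)^2\big\}.\tag{12}$$

Both values are attained. Take the maximizing $p$ and $z_1=\sqrt{p^2-\alpha^2}$. The state in $\mathcal X(t_1,c)$ with $\gamma=\beta$ has $(s_1,s_2,s_3)=(t_1,t_1,c)$. The state in $\mathcal X(t_2,c)$ with $\gamma=0$ has $s_1=s_2=s_3=(t_2+c)/2$.

The union of the families $\mathcal X(t,c)$ over $t$ is connected, and it contains the minimizer of Sec. 3.1. Since $G$ is continuous, every intermediate value is attained as well.

It remains to evaluate the two terms in Eq. (12). At the maximizer, write $w=2p-1$, $z_1=z(1+l)/2$ and $z_2=z(1-l)/2$, with $0\le l<1$. Equation (11) and the definitions become
$$w=\frac l{2-l^2},\qquad\psi^2=z^2+w^2,$$
$$4\alpha^2=(1+w)^2-(1+l)^2z^2,\qquad4\beta^2=(1-w)^2-(1-l)^2z^2.\tag{13}$$

*Case 1: $t=t_1$.* Here $t^2=z^2+w^2$. Equation (13) gives $tc=w-lz^2$ and $c^2=1-(2+l^2)z^2$. Equating the two resulting expressions for $t^2c^2$ and dividing by $z^2$, we find
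$$2(1+l^2)z^2=1+2lw-(2+l^2)w^2.$$
Hence
$$t_1^2=\frac2{(1+l^2)(2-l^2)^2},\qquad c^2=l^6t_1^2.$$
The first term in Eq. (12) is therefore $U_1$ of Eq. (6). The denominator equals $4-3l^4+l^6$ and decreases on $[0,1]$, so $c$ increases strictly with $l$.

*Case 2: $t=t_2$.* Here $z^2=\alpha^2-w^2$. Substituting this into Eq. (13) gives $\alpha=\alpha_l$ and $\beta=\beta_l$ of Eq. (7). The second term in Eq. (12) is therefore $U_2$.

To check monotonicity, compute
$$\frac{d\ln\alpha_l^2}{dl}=\frac8{(1+l)(5+2l+l^2)}+\frac{4l}{2-l^2}-\frac{2(1-l)}{1+(1-l)^2}.$$
The subtracted term is at most $1$. The first term exceeds $1$ for $l\le1/4$. For $l>1/4$, the first term is at least $1/2$ and the second exceeds $1/2$. So $\alpha_l$ increases strictly. Also,
$$\frac{d\ln\beta_l^2}{dl}\le-\frac2{1-l}+4l+\frac{3(1+l)^2}{1+(1+l)^3}\le4-4\sqrt2+2^{2/3}<0.$$
Hence $c=\alpha_l-\beta_l$ increases strictly from $0$ to $1$. This completes the proof of Theorem 1. ∎

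### 3.3. Separable states

At $c=0$, Theorem 1 gives $G\le1/4$. A short direct argument also identifies the case of equality and proves the conjecture of Ref. [9]. It adapts the trace-norm separability argument of de Vicente [15] from $T$ to $R$.

**Theorem 2.** *A separable two-qubit state has $G\le1/4$. Equality holds if and only if the state is locally unitarily equivalent to*
$$\tfrac12\big(|0\rangle\langle0|\otimes|0\rangle\langle0|+|+\rangle\langle+|\otimes|1\rangle\langle1|\big).$$

*Proof.* Decompose $\rho$ into distinct pure product states with weights $\pi_i>0$ and Bloch vectors $\mathbf a_i,\mathbf b_i$. Then
$$R=\sqrt2\sum_i\pi_i\,\mathbf a_i\mathbf v_i^t,\qquad\mathbf v_i=(1,\mathbf b_i)/\sqrt2,$$
where $\mathbf a_i$ and $\mathbf v_i$ are unit vectors. Hence $s_1+s_2+s_3\le\sqrt2$, and
$$2G=s_2^2+s_3^2\le(s_2+\tfrac12s_3)^2\le\tfrac14(s_1+s_2+s_3)^2\le\tfrac12.$$

Equality forces $s_3=0$ and $s_1=s_2=1/\sqrt2$. Then $W=\sqrt2R$ is a partial isometry of rank two, and
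$$\sum_i\pi_i\,\mathbf a_i^tW\mathbf v_i=\mathrm{tr}(RR^t)=1.$$
It follows that $W\mathbf v_i=\mathbf a_i$ and $W^t\mathbf a_i=\mathbf v_i$ for all $i$.

A two-dimensional subspace contains at most two vectors $(1,\mathbf b)$ with $|\mathbf b|=1$. So there are exactly two terms. The identity $\sum_i\pi_i\mathbf v_i\mathbf v_i^t=\frac12W^tW$ then forces $\pi_1=\pi_2=1/2$ and $\mathbf v_1\perp\mathbf v_2$. Thus $\mathbf b_2=-\mathbf b_1$ and $\mathbf a_1\perp\mathbf a_2$, which is the stated form. Conversely, that state has $(s_1,s_2,s_3)=(1/\sqrt2,1/\sqrt2,0)$. ∎

### 3.4. Bell nonlocality and MID

The next statement follows quickly by combining the ideas of Refs. [12,13]. It establishes, for all states, the inequality conjectured in Ref. [12].

**Proposition 3.** *A two-qubit state with given $m\in[0,2]$ and given $G$ exists if and only if $\max\{0,m-1\}\le G\le m/2$.*

*Proof.* Equation (2) gives $\tau_2^2+\tau_3^2\le2G\le m$, as in Ref. [13]. Let $m>1$ and $e=1-\tau_1$. From $q_3\ge0$ we get $\tau_3\ge\tau_2-e>0$. Therefore
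$$2G-2(m-1)\ge\tau_2^2+(\tau_2-e)^2-2(m-1)=e(4-2\tau_2-e)\ge0.$$
Every allowed pair is realized by the Bell-diagonal state with $T=-\mathrm{diag}(\sqrt{m-G},\sqrt G,\sqrt G)$. ∎

Let $f(u)=1-h_2\big(\frac{1+u}2\big)$, where $h_2$ is the binary entropy. The entropy estimate below is a form of the fidelity bound of Ref. [16], and its CHSH version is familiar from device-independent cryptography [17]. The link to the concurrence comes from Lemma 1.

**Proposition 4.** *Every two-qubit state satisfies*
$$\mathrm{MID}\ge f(C),\qquad\mathrm{MID}\ge f(\sqrt G),\qquad\mathrm{MID}\ge f\big(\sqrt{\max\{0,m-1\}}\big).$$
*None of the three functions can be increased for $C\in[0,1]$, $G\in[0,1]$ and $m\in[1,2]$, respectively.*

*Proof.* Use the block form (9), with $\mathbf n$ the axis measured on the first qubit. Let $\rho'$ be the block-diagonal part of $\rho$. Dephasing the second qubit cannot lower the entropy, so
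$$\mathrm{MID}\ge S(\rho')-S(\rho)=S(\rho\|\rho').$$

Consider the $\pm1$-valued observable whose diagonal blocks vanish and whose upper off-diagonal block is the unitary polar factor of $V$. Its mean is $u=2\|V\|_1$ in $\rho$ and $0$ in $\rho'$. Monotonicity of the relative entropy gives $\mathrm{MID}\ge f(u)$.

Now $G\le2\|\rho-\rho'\|_2^2=4\|V\|_2^2\le u^2$. There are also unit vectors $\mathbf a\perp\mathbf n$ and $\mathbf b$ with $\mathbf a^tT\mathbf b\ge\tau_2$. The observable $\mathbf a\cdot\boldsymbol\sigma\otimes\mathbf b\cdot\boldsymbol\sigma$ is block off-diagonal with a unitary block, so its mean is at most $u$. Hence $u\ge\tau_2\ge C$. Since $f$ is increasing, the first two bounds follow, and Proposition 3 gives the third.

The state (3) with $p=1$ and $z_1=z_2=\gamma=0$ has $C^2=G=m-1=\alpha^2$. In the $\sigma_z$ bases it has $\mathrm{MID}=f(|\alpha|)$. It is a limit of states with $z_1\ne0$, for which these bases are the only eigenbases. ∎

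## 4. Quantum correlations in two-qubit spin models

The results of Sec. 3 apply to the reduced state of any two spin-1/2 particles, whatever the lattice, Hamiltonian or temperature. More can be said for the two models of Ref. [1]. We measure energies in units of the temperature, so that $\rho=e^{-H}/\mathrm{tr}\,e^{-H}$.

### 4.1. The XXZ model in an inhomogeneous field

Let
$$H=\tfrac12\big[J(\sigma_1^x\sigma_2^x+\sigma_1^y\sigma_2^y)+J_z\sigma_1^z\sigma_2^z+(B+b)\sigma_1^z+(B-b)\sigma_2^z\big].$$
Together with the identity, these four terms span all real symmetric matrices that commute with $\sigma_1^z+\sigma_2^z$. Taking logarithms shows that the thermal states are exactly the full-rank states (3) with $\gamma=0$.

**Corollary 5.** *The closure of the set of pairs $(C,G)$ of thermal XXZ states is the region $L(C)\le G\le U_2(C)$. In particular, a thermal XXZ state with $G>1/5$ is entangled, and this threshold is optimal.*

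*Proof.* We may take $\alpha\ge0$. The singular values of $R$ are $\alpha,\alpha,s$, with $s^2=(z_1+z_2)^2+(2p-1)^2$. Put $t=2\alpha-C$. Positivity and Eq. (4) give $C\le t\le1$ and $s^2\le\Psi(t,C)$.

If $t\le t_2$, then $G\le\alpha^2\le U_2$. If $t>t_2$, then
$$2G\le\alpha^2+\Psi=(\Psi+t^2)-\big(t^2-\tfrac14(t+C)^2\big).$$
By Lemma 2 the right side decreases with $t$, and it equals $2U_2$ at $t_2$.

Conversely, the states with $\gamma=0$ in the families $\mathcal X(t,c)$ form a connected set for each $c$. This set contains the states attaining $L(c)$ and $U_2(c)$, and each of its members is a limit of thermal states. ∎

The states attaining $U_1$ have $\gamma\ne0$. They become limits of thermal states once the anisotropy $\sigma_1^x\sigma_2^x-\sigma_1^y\sigma_2^y$ is added to $H$.

### 4.2. The XXX model with DM interaction

Let
$$H_{DM}=\tfrac J2\big[\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2+D(\sigma_1^x\sigma_2^y-\sigma_1^y\sigma_2^x)\big].$$
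A rotation of one spin about the $z$ axis turns this into a field-free XXZ model. With $\omega=|J|\sqrt{1+D^2}$ and $Z=2+e^{J+\omega}+e^{J-\omega}$, its thermal state has $\mathbf x=0$ and
$$|\alpha|=\frac{e^{J+\omega}-e^{J-\omega}}Z,\qquad T_{33}=\frac{2-e^{J+\omega}-e^{J-\omega}}Z.$$
Since $e^{J-\omega}\le1\le e^{J+\omega}$, we have $|T_{33}|\le|\alpha|$. Thus $m=2\alpha^2$ and $2G=\alpha^2+T_{33}^2$.

Equation (4) gives $C=\max\{0,|\alpha|-(1+T_{33})/2\}$. Here $T_{33}$ may be replaced by $-|T_{33}|$, because positivity makes both expressions vanish when $T_{33}>0$. For all $J$, $D$ and temperatures we obtain the identity
$$C=\max\Big\{0,\ \sqrt{\frac m2}+\frac12\sqrt{2G-\frac m2}-\frac12\Big\}.$$
In this model, Bell nonlocality and GQD together determine the concurrence.

## 5. Conclusions

The four quantities compared in Ref. [1] are not functions of one another in general, but they obey exact constraints. Theorem 1 gives the complete region of concurrence and GQD for two qubits, with explicit states on each boundary. Theorem 2 identifies the unique most discordant separable state. The region of GQD and Bell nonlocality is also exact, and each of $C$, $G$ and $m$ forces a sharp minimum of MID. The thermal XXZ states fill, up to closure, the region between $L$ and $U_2$. In the DM model, $C$, $G$ and $m$ satisfy a single identity.

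We have not determined the largest MID at a given value of the other quantities, nor the joint range of three quantities for general states.

## References

[1] G.-F. Zhang, H. Fan, A.-L. Ji, Z.-T. Jiang, A. Abliz and W.-M. Liu, *Quantum correlations in spin models*, arXiv:1105.2866.

[2] R. Horodecki, P. Horodecki and M. Horodecki, Phys. Lett. A 200, 340 (1995).

[3] W. K. Wootters, Phys. Rev. Lett. 80, 2245 (1998).

[4] S. Luo, Phys. Rev. A 77, 022301 (2008).

[5] B. Dakić, V. Vedral and Č. Brukner, Phys. Rev. Lett. 105, 190502 (2010).

[6] F. Verstraete and M. M. Wolf, Phys. Rev. Lett. 89, 170401 (2002).

[7] D. Girolami and G. Adesso, Phys. Rev. A 84, 052110 (2011).

[8] F. Verstraete, K. Audenaert, J. Dehaene and B. De Moor, J. Phys. A 34, 10327 (2001).

[9] S. Gharibian, Phys. Rev. A 86, 042106 (2012).

[10] S. Rana and P. Parashar, *Maximally discordant separable two qubit X states*, arXiv:1311.1671.

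[11] J. Batle, A. Plastino, A. R. Plastino and M. Casas, *Properties of a geometric measure for quantum discord*, arXiv:1103.0704.

[12] Y. Yao, H.-W. Li, M. Li, Z.-Q. Yin, W. Chen and Z.-F. Han, *Bell violation versus geometric measure of quantum discord and their dynamical behavior*, arXiv:1303.4830.

[13] S. Adhikari and S. Banerjee, *An operational meaning of discord in terms of teleportation fidelity*, arXiv:1207.7226.

[14] T. Yu and J. H. Eberly, Quantum Inf. Comput. 7, 459 (2007).

[15] J. I. de Vicente, Quantum Inf. Comput. 7, 624 (2007).

[16] W. Roga, M. Fannes and K. Życzkowski, Phys. Rev. Lett. 105, 040505 (2010).

[17] A. Acín, N. Brunner, N. Gisin, S. Massar, S. Pironio and V. Scarani, Phys. Rev. Lett. 98, 230501 (2007).
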